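\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Nonlinear steepest descent for the semiclassical focusing NLS:
Regular continuation by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semiclassical asymptotics of the focusing Nonlinear Schr\"odinger (NLS) equation is governed by a $g$-function, which solves a scalar Riemann-Hilbert problem (RHP) on a free contour and obeys modulation equations and sign conditions. The number of arcs of the contour changes across breaking curves in the $x,t$ plane. The regular continuation principle of Tovbis and Venakides (\cite{TV}) asserts that the $g$-function, with the correct signs, can be continued along a path in this plane as long as the contour avoids the singularities of the scattering data and the branchpoints avoid the real axis and infinity.

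In this paper we give a short proof of the principle that treats all regular breaks, degenerate or not, at once. We record on which side of the contour each region $\Im h<0$ lies, where $h$ is the phase function. This turns $\Im h$ into a harmonic map into three half-lines with a common end. The Dirichlet problem for such maps is always solvable and obeys the maximum principle, so the continued $g$-function is the fixed point of a contraction. No Riemann surfaces, determinants or classification of breaking points are needed.
\end{abstract}

\section{Introduction}\label{intro}

The nonlinear steepest descent method (\cite{DZ}), combined with a $g$-function (\cite{DVZ}), reduces a matrix RHP with a small parameter to a scalar problem whose contour is one of the unknowns. For the focusing NLS equation
\[
i\e q_t+\tfrac12\e^2q_{xx}+|q|^2q=0,\qquad \e\to0,
\]
this reduction was carried out in \cite{KMM}, \cite{TVZ}. The scalar problem depends on the external parameters $p=(x,t)$ and includes inequalities, which are hard to verify directly when the number of arcs changes (a break). Tovbis and Venakides \cite{TV} showed that no verification is needed at a regular break. Our purpose is to give a simpler proof of their theorem. We first describe its setting.

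Let $\HH$ be the upper half-plane, $y=\Im z$, and $X^+=X\cap\HH$ for a set $X$. The input of the problem is the Schwarz symmetric function
\[
f(z;p)=f_0(z)-xz-2tz^2,
\]
where $f_0$ is determined by the scattering data and may have a jump on $\R$. On $\R$ we always use boundary values from $\HH$. A bounded, simply connected, Schwarz symmetric domain $S$ is called {\it free of singularities} if $f_0$ is analytic in $S^+$ and continuous up to $S\cap\R$, and its jump $2i\Im f_0$ on $S\cap\R$ is piecewise $C^2$ and vanishes on a finite union of points and intervals. This covers data that are analytic up to $\R$, with or without a jump, as well as the $z\ln z$ behavior that the data of \cite{TVZ} have where the contour crosses $\R$.

The contour $\g$ is a simple Schwarz symmetric arc in such a domain. It is smooth off a finite set and meets $\R$ at a single point $\mu$. It is divided into alternating {\it main} and {\it complementary} arcs. The two end arcs are main, and so is the arc $\g_{m,0}$ that has $\mu$ in its interior. Conjugate arcs share the names $\g_{m,j}$ and $\g_{c,j}$, $j=1,\dots,n$. The endpoints of the main arcs are the {\it branchpoints}, and $N=2n$ is the genus. A {\it $g$-function} at $p$ is a Schwarz symmetric function $g$, analytic in $\bar\C\setminus\g$ and continuous up to each side of $\g$, such that
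\begin{equation}\label{rhp}
g_++g_-=f+W_j\ \text{ on }\g_{m,j},\qquad g_+-g_-=\Omega_j\ \text{ on }\g_{c,j}
\end{equation}
with real constants $W_j,\Omega_j$, and such that $h=2g-f$ satisfies the modulation equations
\begin{equation}\label{mod}
h'(z)=O(|z-\alpha|^{1/2})\quad\text{at every branchpoint }\alpha
\end{equation}
and, in $\HH$, the sign conditions
\begin{equation}\label{ineq}
\begin{aligned}
&\Im h<0\quad\text{on both sides of the main arcs},\\
&\Im h>0\quad\text{on at least one side of the complementary arcs}.
\end{aligned}
\end{equation}
At $\mu$, the first condition means that $\Im h<0$ off $\g$ in some half-disc centered at $\mu$. Finitely many points of $\g^+$ may be exempt from \eqref{ineq}, as they have to be when $p$ lies on a breaking curve. Following \cite{TV}, the nonlinear steepest descent asymptotics is called {\it valid} at $p$ if a $g$-function of some genus exists at $p$.

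The hypotheses of the principle are stated in \cite{TV} in words: the moving contour neither collides with nor encircles singularities, branchcuts included, and the branchpoints remain bounded and away from $\R$. We spell them out as follows. A sequence of $g$-functions $g_k$ at points $p_k\to p_*$ is {\it regular} if, for some choice of the complementary arcs,
\begin{itemize}
\item[(R1)] the contours $\g_k$ converge in the Hausdorff metric to a compact set $K$ that lies in a domain $S$ free of singularities and meets $\R$ at a single point $\mu_*$;
\item[(R2)] there is $\rho>0$ such that $\Im h_k\le0$ in $\{|z-\mu_*|<\rho\}^+$ for all large $k$.
\end{itemize}
Bounded contours always have a convergent subsequence, so (R1) says only that the contour does not run into, or close up around, a singularity of $f$ (infinity included), and does not return to $\R$. Condition (R2) says that neither a branchpoint nor another zero level curve of $\Im h$ runs into $\mu$. In the latter event new branchpoints would be planted on the real axis. For the data of \cite{TVZ} that event is impossible, see Lemma \ref{real}.

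The proof in \cite{TV} follows the branchpoints. It uses the Evolution and Degeneracy Theorems of \cite{TVZ} and a determinantal formula for $h$. By degenerating the determinants, it shows that $h_x,h_t$ are continuous across a generic break. By Riemann bilinear relations, it shows that breaking curves are smooth and that degenerate breaking points are isolated, so that the path can be moved off them. Deformation arguments were also given by Bertola \cite{B} for polynomial external fields and by Bertola and Tovbis \cite{BT} for quartic ones, and perturbations at a fixed genus were studied in \cite{BV}. Another line of work obtains the contour from a max-min energy problem, see \cite{KR}, \cite{KS}. None of these results is used below.

The key observation of this paper is that there are three phases in \eqref{ineq} rather than two: the set $P$ where $\Im h>0$, and the sets $L$ and $R$ where $\Im h<0$ to the left and to the right of the contour. The main arcs are the interfaces between $L$ and $R$, and all three phases meet at a branchpoint. Conditions \eqref{rhp}--\eqref{ineq} then say that $|\Im h|$, labeled by its phase, is a harmonic map into a tripod. Such a map is determined by its boundary values, and the Dirichlet principle produces it without any knowledge of the number or position of the arcs. It remains to match it with the harmonic function $\Im g$ away from the contour, which we do by the classical alternating method of Schwarz. This leads to the following statement.

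\medskip
{\it \underline{Regular continuation principle} (\cite{TV}): Suppose that the nonlinear steepest descent asymptotics is valid at the initial point of a path $\Sigma$ in the $x,t$ plane. If, as the $g$-function is continued along $\Sigma$, its contour does not interact with the singularities and its branchpoints remain bounded and away from $\R$, then the asymptotics is valid, with a suitable genus, at every point of $\Sigma$.}
\medskip

The facts about maps into a tripod are proved in Section \ref{tripod}. The local continuation is constructed in Theorem \ref{local}, Section \ref{across}. The principle is deduced from it in Theorem \ref{main}, Section \ref{principle}.

\section{Dirichlet problem for three phases}\label{tripod}

The material of this section is known in substance, and we include proofs to keep the paper self-contained. Harmonic maps into trees go back to Gromov and Schoen \cite{GS}; for their relation to quadratic differentials see \cite{W}, \cite{LMNS}. The differential inequalities that we take as the definition are due to Conti, Terracini and Verzini \cite{CTV}. Uniqueness was derived from the maximum principle in \cite{AB}. Lemma \ref{clean} is a planar form of the clean-up lemma of \cite{CKL}.

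The {\it tripod} $Y$ is the set of triples $a=(a^L,a^R,a^P)$ of nonnegative numbers, at most one of which is nonzero. Its three half-lines are called legs. Put $[s]_+=\max(s,0)$ and
\[
\hat a^j=a^j-\sum_{i\ne j}a^i,\qquad d(a,b)=\sum_j|a^j-b^j|.
\]
Then $a^j=[\hat a^j]_+$ and
\begin{equation}\label{dist}
|\hat a^j-\hat b^j|\le d(a,b),\qquad \hat a^j-\hat b^j=d(a,b)\ \text{ if }a^j>b^j.
\end{equation}
A continuous map $U=(u^L,u^R,u^P)$ from a plane domain into $Y$ is called {\it balanced} if all three functions $\hat u^j$ are superharmonic. If $i,j,l$ are distinct, then $-2u^j=\hat u^i+\hat u^l$. Hence each $u^j$ is subharmonic, and $u^i-u^l$ is harmonic on any open set where $u^j=0$. In particular, each component of $U$ is harmonic where it is positive.

\begin{lemma}\label{max}
If $U$ and $V$ are balanced, then $d(U,V)$ is subharmonic.
\end{lemma}

\begin{proof}
We check the sub-mean value inequality on small circles about a point $z_0$. It is trivial if $U(z_0)=V(z_0)$. Otherwise we may assume that $u^j(z_0)>v^j(z_0)$ for some $j$. Near $z_0$ the function $\hat u^j=u^j$ is harmonic, so $\hat u^j-\hat v^j$ is subharmonic. By \eqref{dist}, it is at most $d(U,V)$, with equality at $z_0$.
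\end{proof}

\begin{lemma}\label{dir}
Let $D$ be a Lipschitz Jordan domain. Every Lipschitz map $F:\partial D\to Y$ has a unique continuous extension $U:\bar D\to Y$ that is balanced in $D$. It is locally Lipschitz in $D$, and $Q=-4\sum_j(\partial_zu^j)^2$ coincides a.e.\ with an analytic function.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{max}. Extend the components of $F$ to nonnegative Lipschitz functions on $\bar D$. Then $([\hat F^j]_+)_j$ is a $Y$-valued Lipschitz extension of $F$. By Rellich's theorem and lower semicontinuity, the energy $\int_D|\nabla U|^2$ has a minimizer $U$ among the $Y$-valued $H^1$ maps with trace $F$. For any such map $\nabla u^j=0$ a.e.\ on $\{u^j=0\}$, so
\begin{equation}\label{grad}
|\nabla U|^2=|\nabla\hat u^j|^2=|Q|\quad\text{a.e., for each }j.
\end{equation}

First compare $U$ with $U(z+s\chi(z))$, where $\chi\in C_0^\infty(D;\C)$. The derivative of the energy at $s=0$ is $-2\Re\int Q\,\partial_{\bar z}\chi$. It vanishes, so $Q$ is analytic by Weyl's lemma. By \eqref{grad}, $U$ is locally Lipschitz.

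Next let $\chi\ge0$, $s>0$, and move $U(z)$ a distance $s\chi(z)$ toward the far end of the leg $j$. That is, replace $u^j$ by $[\hat u^j+s\chi]_+$ and each other $u^i$ by $[u^i-s\chi]_+$. This replaces $\hat u^j$ by $\hat u^j+s\chi$. By \eqref{grad} and minimality, $\int\nabla\hat u^j\cdot\nabla\chi\ge0$. So $U$ is balanced.

Finally, let $\mathcal H$ denote harmonic extension from $\partial D$. The weak maximum principle gives $[\mathcal H\hat F^j]_+\le[\hat u^j]_+=u^j\le\mathcal HF^j$. Both bounds are continuous on $\bar D$ and equal $F^j$ on $\partial D$.
\end{proof}

\begin{lemma}\label{zero}
Let $U$ be a nonconstant map from Lemma \ref{dir}, let $U(z_0)=0$, $z_0\in D$, and let $m\ge0$ be the order of $Q$ at $z_0$. Put $w=\int_{z_0}^z\sqrt Q\,dz$. The curves $\Im w=0$ divide a neighborhood of $z_0$ into $m+2$ sectors. In each sector one component of $U$ equals $|\Im w|$, and adjacent sectors have different components.
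\end{lemma}

\begin{proof}
By \eqref{grad}, $Q\not\equiv0$, so $w=\zeta^{(m+2)/2}$ in a local coordinate $\zeta$. A branch of $w$ maps each sector of a small $\zeta$-disc onto an upper half-disc, where $-4\sum_j(\partial_wu^j)^2=1$. At almost every point only one term is nonzero, so the corresponding gradient is vertical and has length one. Thus $U$ depends only on $\tau=\Im w$, vanishes at $\tau=0$, and is nonzero for almost all $\tau>0$. On a maximal interval where $u^j>0$, this function is harmonic, hence linear, and vanishes at the left end. It cannot return to zero. So there is only one such interval, and $u^j=\tau$. If two adjacent sectors had the same $j$, then $\hat u^j=|\Im w|$ would not be superharmonic along their common side.
\end{proof}

Thus the zero set of $U$ is a locally finite graph in $D$ with analytic edges. Each edge separates two different phases, and we speak of $LR$, $LP$ and $RP$ edges. The function $\hat u^P=u^P-u^L-u^R$, which will play the role of $\Im h$, is harmonic off the closure of the $LR$ edges, because isolated points are removable.

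\begin{lemma}\label{clean}
Let $U_k$, $U$ be maps from Lemma \ref{dir} with $U_k\to U$ uniformly and $U$ nonconstant. If $u^j=0$ near a compact set $X\subset D$, then $u_k^j=0$ on $X$ for all large $k$.
\end{lemma}

\begin{proof}
Since $\Delta\sum_i(u_k^i)^2\ge2|Q_k|$, the analytic functions $Q_k$ are bounded in $L^1_{loc}$, and hence locally bounded. They converge to $Q$ on the open set $U\ne0$, where we have a uniform limit of harmonic functions. By Vitali's theorem, $Q_k\to Q$ locally uniformly in $D$.

Surround a point of $X$ by a small circle on which $Q\ne0$. There are $c,\delta>0$ such that $|Q_k|>c^2$ and $u_k^j<c\delta$ in the closed $\delta$-neighborhood of the circle, for all large $k$. Suppose that $u_k^j(z_1)>0$ at a point $z_1$ of the circle. Then $u_k^j(z)-c|z-z_1|$ has a positive maximum inside the disc $|z-z_1|<\delta$. At the maximum point $u_k^j>0$ and $|Q_k|=|\nabla u_k^j|^2\le c^2$, a contradiction. So the subharmonic function $u_k^j$ vanishes on the circle, and therefore inside it. Finitely many such discs cover $X$.
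\end{proof}

\section{Continuation of $g$ across a breaking point}\label{across}

Put $\vp_p=\Im f(\cdot\,;p)$. For a $g$-function at $p$ with $\g\subset S$, we write
\[
v=2\Im g,\qquad u=\Im h=v-\vp_p.
\]
On a main arc $u_++u_-=0$ and $u_\pm\le0$, so $u_\pm=0$. Hence $v$ is continuous on $\bar\C$, harmonic off the main arcs and zero on $\R$. Also $\Im f_0(\mu)=0$, and $u\ge0$ on $\g^+$. The function $H$ that equals $h-W_j$ on the right of $\g_{m,j}^+$ and $W_j-h$ on its left is analytic across this arc. Together with \eqref{rhp} and \eqref{mod}, this shows that $(h')^2$ is analytic in $S^+$. By \eqref{ineq},
\begin{equation}\label{crease}
u=-|\Im H|\quad\text{near every point of $\g_{m,j}^+$ where }h'\ne0.
\end{equation}
Isolated points being removable, $u$ is superharmonic in $S^+$. By the minimum principle and \eqref{ineq},
\begin{equation}\label{loop}
\text{no Jordan curve in $S^+\cap\{u\ge0\}$ contains a piece of a main arc.}
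\end{equation}
At the last branchpoint of $\g^+$ we have $h-W_n=\zeta^{(m+2)/2}$ with $m\ge1$ in a local coordinate, so $u>0$ in some sector with this vertex.

We will also use Hopf's lemma: a positive harmonic function in a half-disc with diameter on $\R$ is at least $cy$ near the center, for some $c>0$.

\begin{theorem}\label{local}
Let $g_k$ be a regular sequence of $g$-functions at points $p_k\to p_*$, and let $S$ be as in {\rm (R1)}. Then for every $p$ in a neighborhood of $p_*$ there is a $g$-function $g(\cdot\,;p)$ with contour in $S$. The function $\Im g(z;p)$ is Lipschitz in $p$, uniformly in $z$, and $\Im g(\cdot\,;p_k)=\Im g_k$ for infinitely many $k$.
\end{theorem}

\begin{proof}
We pass to subsequences and shrink the neighborhood of $p_*$ without further notice.

\medskip
A) {\it The domain.} Decrease $\rho$ in (R2) so that $(\mu_*-\rho,\mu_*+\rho)\subset S$ and so that, on this interval, $\Im f_0$ is $C^2$ off $\mu_*$ and has a connected zero set $J$. Then $\mu_k,\mu_*\in J$. Delete all other real points from $S$; it is still free of singularities and contains $K$. Let $\Phi$ be the conformal map of the unit disc onto $S$ with $\Phi(0)=\mu_*$, $\Phi'(0)>0$. It is Schwarz symmetric. Put
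\[
D_r=\Phi(\{|\zeta|<r\}^+),\qquad C_r=\Phi(\{|\zeta|=r,\ \Im\zeta\ge0\}),
\]
and fix $r_0<1$ so that all $\g_k$ lie in $\Phi(\{|\zeta|<r_0\})$.

Since $v_k=\vp_{p_k}$ on the main arcs, the $v_k$ are uniformly bounded by the maximum principle. So they converge with their derivatives, locally uniformly outside $\Phi(\{|\zeta|\le r_0\})$, to a bounded harmonic function $v_*$. We put $v_*=0$ on all of $\R$, and $u_*=v_*-\vp_{p_*}$.

The function $u_*$ is not identically zero in $S^+\setminus\bar D_{r_0}$. Otherwise $J=S\cap\R$, and $\vp_{p_*}$, $v_*$ combine into a bounded harmonic function in $\HH$ that vanishes on $\R$. Then $\vp_{p_*}\equiv0$, so $f(\cdot\,;p_k)$ is a real polynomial of degree at most two. The function $(h_k')^2-(f')^2=4g_k'(g_k'-f')$ is then entire and $O(1/z)$. Hence $h_k$ is a polynomial, contrary to \eqref{ineq}.

Now (R2) and Hopf's lemma give, for each $r\in(r_0,1)$,
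\begin{equation}\label{hopf}
u_*\le-cy\quad\text{near the two ends of }C_r,\qquad c=c(r)>0.
\end{equation}
By Sard's theorem, almost every $C_r$ misses the critical points of $u_*$ and crosses its zero level curves transversally. Fix such an $r$ and write $D=D_r$, $C=C_r$, $I=\bar D\cap\R$. The restriction of $u_*$ to $C^+$ has finitely many zeros, all simple. By \eqref{hopf}, the same is true of $u_*+\psi$, with nearby zeros, whenever $\psi$ is small in $C^1(C)$ and vanishes at the ends of $C$. In particular, this applies to $u_k$.

\medskip
B) {\it The three phases.} Consider the component of $D\cap\{u_k>0\}$ that contains a sector at the last branchpoint. The function $u_k$ is harmonic there, and $u_k\le0$ on $I$. By the maximum principle, the component reaches a point $b_k\in C^+$ with $u_k(b_k)>0$. Join the branchpoint to $b_k$ inside this component. By \eqref{loop}, the new arc does not meet $\g_k^+$ again. We obtain a crosscut $\G_k\supset\g_k^+$ of $D$, from $\mu_k$ to $b_k$, on which $u_k\ge0$. Define a continuous map $U_k:\bar D\to Y$ by
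\[
U_k=\begin{cases}([-u_k]_+,\,0,\,[u_k]_+)&\text{on the left of }\G_k,\\
(0,\,[-u_k]_+,\,[u_k]_+)&\text{on the right of }\G_k.\end{cases}
\]
{\it This map is balanced.} Indeed, near a zero of $u_k$ at which $h_k'\ne0$, the function $|u_k|$ is the modulus of a harmonic function with nonzero gradient, see \eqref{crease}. The two sides of its zero curve go to different legs. So each $\hat u_k^j$ is either harmonic there or equal to $-|u_k|$, and is superharmonic in both cases. The remaining zeros form a discrete, hence removable, set.

By the end of part A), we may assume that there is a fixed $b\in C^+$ with $u_*(b)>0$ such that $u_k>0$ on $C$ between $b_k$ and $b$. The points $\mu_*$ and $b$ divide $\partial D$ into a left and a right arc, and $b$ divides $C$ into closed arcs $C_L$ and $C_R$. For a real Lipschitz function $a$ on $\partial D$ with $a(\mu_*)=0<a(b)$, let $\U[a]$ be the balanced map with boundary values
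\[
([-a]_+,0,[a]_+)\ \text{ on the left arc},\qquad(0,[-a]_+,[a]_+)\ \text{ on the right arc}.
\]
Since $y$ is harmonic, Lemma \ref{max} gives the basic estimate
\begin{equation}\label{basic}
|a-\tilde a|\le\kappa y\ \text{ on }\partial D\quad\Longrightarrow\quad d(\U[a],\U[\tilde a])\le\kappa y\ \text{ on }\bar D.
\end{equation}
Note that $\vp_p$ is Lipschitz on $\partial D$, because its boundary values are $C^2$ near the ends of $C$. As $u_k=0$ between $\mu_k$ and $\mu_*$, uniqueness gives $U_k=\U[u_k]$. By \eqref{basic}, $U_k\to U_*:=\U[u_*]$ uniformly. In particular, $\hat u_*^P=u_*$ on $\bar D\setminus\bar D_{r_0}$, and we use this equality to define $u_*$ on the rest of $\bar D$.

Let $z\in C_L$ and $u_*(z)\le0$. By the choice of $r$ and \eqref{hopf}, the part of $\{u_*<0\}$ in a suitable neighborhood of $z$ in $\bar D$ is connected and meets $C_L$. So $U_*$ maps it into the leg $L$. It follows that $u_*^R=0$ near $C_L$. Likewise, $u_*^L=0$ near $C_R$.

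Take $r'\in(r_0,r)$ and write $D'=D_{r'}$, $C'=C_{r'}$. The collar $A$ is the closed region between $C'$ and $C$. The image $\sigma$ under $\Phi$ of the radial segment leading to $b$ cuts it into closed parts $A_L$ and $A_R$. Put also $B=\bar D\cap\{y\le\eta\}$. We choose $r'$ so close to $r$, and $\eta>0$ so small, that $u_*>0$ on $\sigma$, that \eqref{hopf} holds near $B\cap C$, and that, in $\bar D$,
\begin{equation}\label{absent}
u_*^R=0\text{ near }A_L,\qquad u_*^L=0\text{ near }A_R,\qquad u_*^P=0\text{ near }B.
\end{equation}
The last property comes from (R2).

\medskip
C) {\it The contraction.} For continuous functions $\psi$ on $C'$ we use the norm $\|\psi\|=\sup|\psi|/y$. If $\|\psi\|<\infty$, let $E\psi$ be the bounded harmonic function in $\HH\setminus\bar D'$ with boundary values $\psi$ on $C'$ and zero on the real axis; we put $E\psi=0$ on all of $\R$. By the maximum principle, $|E\psi|\le\|\psi\|\,Ey$, and $y-Ey>0$ in $\HH\setminus\bar D'$. Hopf's lemma for $y-Ey$ gives $\theta<1$ such that
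\begin{equation}\label{theta}
|E\psi|\le\theta\|\psi\|\,y\quad\text{on }\partial D.
\end{equation}
Since $\vp_p=\Im f_0-(x+4t\Re z)y$, there is also $M$ with $|\vp_p-\vp_{\tilde p}|\le M|p-\tilde p|\,y$ on $\bar D$.

Fix a small $\delta>0$. If $\|\psi-v_*\|\le\delta$ and $p$ is near $p_*$, then $E\psi-\vp_p$ is positive at $b$. It is Lipschitz on $\partial D$, since $E\psi$ is harmonic near $C$ by reflection. So we can define
\[
T_p\psi=(\hat u^P+\vp_p)|_{C'},\qquad\text{where }U=\U[E\psi-\vp_p].
\]
By \eqref{dist}, \eqref{basic} and \eqref{theta},
\[
\|T_p\psi-T_{\tilde p}\tilde\psi\|\le\theta\|\psi-\tilde\psi\|+2M|p-\tilde p|.
\]
By part B), $T_{p_*}v_*=v_*$ and $T_{p_k}v_k=v_k$. Thus, for $2M|p-p_*|\le(1-\theta)\delta$, the map $T_p$ is a contraction of the complete ball $\|\psi-v_*\|\le\delta$. Its fixed point $\psi_p$ is Lipschitz in $p$. Put $U_p=\U[E\psi_p-\vp_p]$ and $u_p=\hat u_p^P$. Then $U_{p_*}=U_*$ and
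\begin{equation}\label{lip}
d(U_p,U_{\tilde p})\le\text{const}\,|p-\tilde p|\,y\quad\text{on }\bar D.
\end{equation}
Since $\|v_k-v_*\|\to0$, we also have $\psi_{p_k}=v_k$ and $U_{p_k}=U_k$ for large $k$.

\medskip
D) {\it Gluing.} We claim that, for $p$ near $p_*$,
\begin{equation}\label{absentp}
u_p^R=0\text{ on }A_L,\qquad u_p^L=0\text{ on }A_R,\qquad u_p^P=0\text{ on }B.
\end{equation}
By subharmonicity, it suffices to check this on the boundaries of the three sets. Wherever $|u_*|\ge cy>0$, the points $U_p$ and $U_*$ lie on the same leg, by \eqref{lip}. This takes care of $\sigma$ and of fixed neighborhoods of $B\cap C$ and of the ends of $C'$. On the remaining parts of the boundaries that lie on $\partial D$, the claim holds by the definition of $\U$ and because $u_p=-\Im f_0\le0$ on $I$. What is left is compact in $D$, and there \eqref{absent} and Lemma \ref{clean} apply.

By \eqref{absentp}, and since $u_p>0$ on $\sigma$, the function $u_p$ is harmonic inside $A$. The functions $u_p+\vp_p$ and $E\psi_p$ agree on $\partial A$, hence in $A$. So
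\[
v_p=\begin{cases}u_p+\vp_p&\text{in }\bar D,\\ E\psi_p&\text{in }\bar\HH\setminus D'\end{cases}
\]
is a well defined bounded continuous function. It vanishes on $\R$ and is harmonic in $\HH$ off the closure of the $LR$ edges of $U_p$. It is Lipschitz in $p$, uniformly in $z$, and $v_{p_k}=v_k$.

\medskip
E) {\it The contour.} The function $u_p=v_p-\vp_p$ is harmonic near $C^+$. By the end of part A), it has finitely many zeros on $C^+$, all simple. Form a graph from the $LR$ and $LP$ edges of $U_p$ and the arcs of $C_L$ on which $u_p>0$. It is locally finite in $\bar D\cap\HH$, and we subdivide it into compact edges. The vertex $b$ has degree one. Every other vertex has even degree: in $D$ each $L$ sector has two sides, and at a zero on $C_L$ one $LP$ edge meets one arc of $C_L$. A finite graph cannot have exactly one odd vertex. Hence the component of $b$ is infinite, and it contains a simple path $\G$ that starts at $b$ and tends to $\R$.

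The limit set of $\G$ is a connected subset of $J$. By \eqref{hopf} and \eqref{lip}, it avoids the ends of $I$. Inside $B$, the path lies in the zero set of the harmonic function $\tilde u=u_p^L-u_p^R$. If the limit set were a segment, $\tilde u/y$ would be real analytic across it by reflection, and would vanish on it. Then $\tilde u$ would have zero Cauchy data and vanish on an open set, contrary to Lemma \ref{zero}. So $\G$ ends at a point $\mu\in J$. We push the pieces of $\G$ that run along $C$ slightly into $D\cap\{u_p>0\}$. Now $\G$ is a crosscut of $D$, which we orient from $\mu$ to $b$, and $u_p\ge0$ on it.

By the maximum principle, each component of $D\cap\{u_p^L>0\}$ reaches a point of $\partial D$ where $u_p^L>0$. Such points are to the left of $\G$, because $U_p=0$ between $\mu$ and $\mu_*$. So the phase $L$ lies to the left of $\G$, and similarly $R$ lies to the right. Therefore {\it every $LR$ edge lies on $\G$}. Inside $B$ all edges are $LR$ edges. They lie on a simple arc, so the zero set does not branch there, and $\G$ leaves $\mu$ along a single analytic $LR$ arc. The rest of $\G$ consists of finitely many smooth pieces.

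Call the maximal subarcs of $\G$ formed by $LR$ edges main, and the subarcs between them complementary. Discard the part of $\G$ beyond the last main arc, and let $\g$ be the union of what remains with its mirror image.

\medskip
F) {\it The $g$-function.} The odd extension of $v_p$ is harmonic in the simply connected domain $\bar\C\setminus\g$. So it equals $2\Im g$ for a Schwarz symmetric analytic function $g$. For $h=2g-f$ we have $\Im h=u_p$ and $(h')^2=Q_p$ in $D\setminus\g$, where $Q_p$ is the analytic function of Lemma \ref{dir} for $U_p$. In particular, $g$ is continuous up to each side of $\g^+$.

On a complementary arc, $v_p$ is harmonic, so $g_+-g_-$ is a real constant. On a main arc, Lemma \ref{zero} gives $h'_+=-h'_-$ and $\Im h_\pm=0$, so $h_++h_-$ is a real constant. This is \eqref{rhp}. By the same lemma, an $LR$ edge can terminate in $D$ only at a zero of $Q_p$, which gives \eqref{mod}. The main arcs have $L$ and $R$ on their two sides, and the complementary arcs run in $P$ or along $LP$ edges. So \eqref{ineq} holds off finitely many vertices, and it holds at $\mu$ by \eqref{absentp}.

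It remains to check continuity at $\mu$. In a small half-disc centered at $\mu$, let $H=h-W_0$ on the right of $\G$ and $H=W_0-h$ on the left. Define $H_k$ in the same way from one of the given $g_k$ and $\G_k$. Both are analytic, and $H_k$ is continuous up to $\R$. Since $\Im f_0=0$ between $\mu$ and $\mu_k$, the function $\Im(H-H_k)$ vanishes on the diameter. So $H-H_k$ extends analytically across it. Hence $g=(h+f)/2$ has one-sided limits at $\mu$, and $g(\cdot\,;p)=g$ has all the required properties.
\end{proof}

\section{Regular continuation principle}\label{principle}

We first show that (R2) reduces to a condition on the existing branchpoints when the jump of $f_0$ has a nondegenerate corner at $\mu_*$. This is so for the data of \cite{TVZ}, where $\Im f_0$ is a positive multiple of $|z-\mu_*|$ for real $z$ near $\mu_*$. The lemma is not used in the proof of Theorem \ref{main}.

\begin{lemma}\label{real}
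Assume {\rm (R1)}, and let $\Im f_0=|\omega|$ on $\R$ near $\mu_*$, where $\omega\in C^2$ and $\omega'(\mu_*)\ne0$. If the branchpoints of the $g_k$ stay away from $\R$, then {\rm (R2)} holds.
\end{lemma}

\begin{proof}
For large $k$ we have $\mu_k=\mu_*$, and a fixed half-disc about $\mu_*$ contains no branchpoints. There $|u_k|$ is locally, and by monodromy globally, the modulus of a harmonic function $\tilde u_k$. This function changes sign across $\g_{m,0}$, so we may take $\tilde u_k=\omega$ on the diameter. The $\tilde u_k$ are uniformly bounded, as in part A), and their differences extend by reflection. Hence their gradients are bounded and equicontinuous near $\mu_*$, where the horizontal derivative equals $\omega'(\mu_*)$. By the Implicit Function Theorem, in a fixed rectangle with base on $\R$ about $\mu_*$ the zero set of $\tilde u_k$ is a single $C^1$ curve issuing from $\mu_*$. This curve is part of $\g_{m,0}$, so $u_k<0$ on both components of its complement.
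\end{proof}

Let $\Sigma$ be a continuous path $p(s)$, $0\le s\le1$, and fix a $g$-function at $p(0)$. A {\it continuation} of it is a family of $g$-functions at the points $p(s)$, with $s$ in an interval starting at $0$, that begins with the given one and for which $\Im g$ is continuous in $s$, uniformly in $z$. A continuation on $[0,s_*)$ is {\it singular} at $s_*$ if no sequence of its members with $s\to s_*$ is regular. As explained in Section \ref{intro}, this is the event excluded by the hypotheses of the principle.

\begin{theorem}\label{main}
Let the nonlinear steepest descent asymptotics be valid at $p(0)$. Then the $g$-function at $p(0)$, and indeed any continuation of it on a closed interval $[0,s_0]$, extends to a continuation that either is defined on $[0,1]$, or is defined on some $[0,s_*)$ and is singular at $s_*$.

Consequently, if along $\Sigma$ the contour does not interact with the singularities and the branchpoints remain bounded and away from $\R$, in the sense of {\rm (R1), (R2)}, then the asymptotics is valid, with a suitable genus, at every point of $\Sigma$, including its end $p(1)$.
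\end{theorem}

\begin{proof}
Suppose that no extension to $[0,1]$ exists. A constant sequence of $g$-functions is regular. So, by Theorem \ref{local}, every continuation on a closed interval $[0,s]$, $s<1$, extends to a longer one. Given a continuation on $[0,s_m]$, let $\ell_m>s_m$ be the supremum of those $s$ for which it extends to $[0,s]$, and choose an extension with $s_{m+1}\ge(s_m+\ell_m)/2$. Then $s_m$ increases to a limit $s_*$, and $\ell_m\to s_*$. We obtain a continuation on $[0,s_*)$.

Suppose that it is not singular at $s_*$. Theorem \ref{local} gives a continuous family of $g$-functions at the points $p(s)$ with $|s-s_*|\le\delta$, for some $\delta>0$. Its imaginary part agrees with that of our continuation at values $s<s_*$ arbitrarily close to $s_*$. Switching to this family at such a value beyond $s_m$, we extend the continuation on $[0,s_m]$ up to $\min(1,s_*+\delta)$. Since $1$ cannot be reached, $\ell_m\ge s_*+\delta$ for every $m$. This contradiction completes the proof.
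\end{proof}

\begin{remark}
In the NLS problem, $\g^+$ is usually prolonged by one more complementary arc, on which $g$ has no jump, toward a part of $\R$ where $\Im f_0<0$. The proof preserves this arc as well. Since $v$ is superharmonic in $\HH$ and zero on $\R$, we have $v\ge0$, so $u>0$ wherever $\vp_p<0$. It is therefore enough to end the arc at a fixed point $\beta\in\HH$ with $\vp_p(\beta)<0$ along $\Sigma$. We include the arc in the contour, also in (R1), and make two changes.

In part B), put $c=-\vp_{p_*}(\beta)/2$. By the maximum principle, $\beta$ can be joined to a point $b_k\in C^+$ by an arc $\tau_k$ in $\{u_k>c\}$. Let $\G_k$ follow $\g_k^+$ until it first meets $\tau_k$, and then follow $\tau_k$ to $b_k$. By \eqref{loop}, no main arc is lost. As $u_k\to u_*$ uniformly, one of the $\tau_k$ yields an arc $\tau$ from $\beta$ to $b$ on which $u_p>0$ for all $p$ near $p_*$.

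In part E), follow $\G$ from $\mu$ until it first meets $\tau$. Going on along $\tau$ to $b$ would give a crosscut in $\{u_p\ge0\}$, so all $LR$ edges have already been passed. We go along $\tau$ to $\beta$ instead.
\end{remark}

\end{document}
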